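\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ext}{\mathrm{Ext}}
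\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\mop}{\mathrm{mop}}

\title{Relative Witt Groups and Levi Decompositions of Finite Braided Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\E$ be a finite symmetric tensor category over an algebraically closed field. We prove D\'ecoppet's conjecture that the Picard group of the Morita 4-category of $\E$-enriched finite braided tensor categories is the relative Witt group. It follows that an $\E$-non-degenerate category has a minimal non-degenerate extension exactly when its class comes from the absolute Witt group.

We then ask whether a non-semisimple symmetric center produces new classes. In characteristic zero, we show that a finite braided tensor category is the base change of a fully dualizable one, provided that its Drinfeld center has finitely generated cohomology. Granting the Etingof--Ostrik conjecture, the Picard group therefore only depends on the semisimple part of $\E$. In odd characteristic, we show unconditionally that this fails. For the representations of Sweedler's Hopf algebra, the Picard group contains the additive group of the ground field, and the corresponding non-trivial classes admit no minimal non-degenerate extension.
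\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A classification of finite braided tensor categories is out of reach, but one may hope to understand them up to Witt equivalence. For fusion categories, this program was started in \cite{DMNO}, and extended to a prescribed symmetric center in \cite{DNO}. It acquired a field theoretic meaning in \cite{BJSS}, where the Witt group was recognized as the group of invertible objects of a Morita 4-category from \cite{BJS}.

D\'ecoppet \cite{Dec} proved that every finite braided tensor category is invertible relative to its symmetric center. Each finite symmetric tensor category $\E$ thus has a Picard group $\Pic(\E)$, whose elements are represented by the finite braided tensor categories with symmetric center $\E$. Two problems were left open. Firstly, the relations in $\Pic(\E)$ are given by \emph{pre}-tensor categories, in which only projective objects need to have duals. It was conjectured in \cite[Conjecture 4.2.4]{Dec} that tensor categories suffice. Secondly, one wants to know what $\Pic(\E)$ is when $\E$ is not semisimple. These are categories that fail to be fully dualizable, so the question is whether they give any relative invertible field theories that fully dualizable categories do not.

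More is known when $\E$ is semisimple. For fusion categories in characteristic zero, every slightly degenerate category has a minimal non-degenerate extension \cite{JFR}, and the Witt group over $\mathrm{Rep}(G)$ is the sum of the absolute one and of the finite group $H^4(G,\kk^{\times})$ \cite{JOY}. The absolute Witt group of finite braided tensor categories was defined in \cite{SY}, and it contains classes with no semisimple representative \cite{OU}. The work closest to ours is \cite{DS}, which characterizes the finite pre-tensor categories that are Morita equivalent to tensor categories. This yields the conjecture for $\E=\Vect$, and it is an ingredient of our proof in general.

We settle the first problem for every $\E$. For the second, we find that the answer depends on the characteristic.

\subsection*{Results}
\addcontentsline{toc}{subsection}{Results}

We work over an algebraically closed field $\kk$. Tensor categories have simple monoidal unit. This is no loss, as a braided multitensor category is a product of braided tensor categories.

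\subsubsection*{The Relative Witt Group}

A finite braided tensor category $\A$ is $\E$-non-degenerate if its symmetric center $\Z_{(2)}(\A)$ is identified with $\E$. A finite tensor category $\C$ is faithfully flat over $\E$ if it comes with a fully faithful braided tensor functor $\E\hookrightarrow\Z(\C)$. Its relative Drinfeld center $\Z(\C,\E)$ is the centralizer of $\E$ in $\Z(\C)$.

\begin{maintheorem}\label{main:witt}
Let $\E$ be any finite symmetric tensor category. An $\E$-non-degenerate category is trivial in $\Pic(\E)$ if and only if it is equivalent over $\E$ to $\Z(\C,\E)$ for a faithfully flat finite tensor category $\C$. Consequently, $\Pic(\E)$ is the monoid of $\E$-non-degenerate categories modulo relative Drinfeld centers.
\end{maintheorem}

\begin{maincorollary}\label{main:mext}
An $\E$-non-degenerate category has a minimal non-degenerate extension if and only if its class lies in the image of $\Pic(\Vect)\rightarrow\Pic(\E)$.
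\end{maincorollary}

\subsubsection*{Levi Decompositions in Characteristic Zero}

In characteristic zero, $\E$ is the category of representations of a finite supergroup \cite{Del}. Such a supergroup is the semidirect product of a finite group and a purely odd vector space. The semisimple objects of $\E$ thus form a fusion subcategory $\E_0$, which is a retract of $\E$. We extend this splitting from symmetric to braided categories.

Say that a finite tensor category satisfies condition (F) if $\Ext^{\bullet}(\one,X)$ is a finitely generated $\Ext^{\bullet}(\one,\one)$-module for every object $X$. Etingof and Ostrik conjectured that this always holds \cite[Conjecture 2.18]{EO}. See \cite{NP} for Drinfeld centers for which it is known.

\begin{maintheorem}\label{main:levi}
Assume that $\kk$ has characteristic zero, and let $\A$ be a finite braided tensor category with symmetric center $\E$. Suppose that $\Z(\A)$, or any other non-degenerate finite braided tensor category containing $\A$, satisfies \emph{(F)}. Then there is a tensor subcategory $\A_0\subseteq\A$ with symmetric center $\E_0$ such that
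$$\A_0\boxtimes_{\E_0}\E\rightarrow\A$$
is an equivalence of braided tensor categories.
\end{maintheorem}

\noindent We call this a Levi decomposition of $\A$. The category $\A_0$ need not be semisimple, but it is fully dualizable by \cite[Theorem 4.3.1]{Dec}. The failure of $\A$ to be fully dualizable is therefore confined to a symmetric tensor factor.

\begin{maincorollary}\label{main:picard}
Assume that $\kk$ has characteristic zero. If the Drinfeld centers of $\E$-non-degenerate categories satisfy \emph{(F)}, then $\Pic(\E_0)\rightarrow\Pic(\E)$ is an isomorphism.
\end{maincorollary}

The proof goes as follows. Double braiding with an extension of the odd line by the unit defines an odd derivation of the identity functor. Such a derivation acts freely on projective objects, so that (F) forces it to be seen by a cohomology class of some degree. In characteristic zero, this class can be differentiated down to degree one. We obtain new extensions, whose double braidings extend the action of the odd part of the supergroup from $\E$ to all of $\A$. The subcategory $\A_0$ is where this action vanishes.

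\subsubsection*{Continuous Families in Odd Characteristic}

The smallest non-semisimple supergroup is the odd affine line. Its representations are the supermodules over $\kk[Q]/(Q^2)$, or equivalently the modules over Sweedler's four-dimensional Hopf algebra.

\begin{maintheorem}\label{main:family}
Assume that $\kk$ has odd characteristic, and let $\E$ be the symmetric tensor category of supermodules over $\kk[Q]/(Q^2)$. There is an injective homomorphism
$$\kappa:(\kk,+)\hookrightarrow\ker\big(\Pic(\E)\rightarrow\Pic(\sVec)\big).$$
For $\lambda\neq 0$, no representative of $\kappa(\lambda)$ has a minimal non-degenerate extension or a Levi decomposition.
\end{maintheorem}

\noindent In contrast with \cite{JOY}, the obstruction to the existence of a minimal extension can thus take a continuum of values. Moreover, the same Hopf algebra behaves differently in characteristic zero and in every odd characteristic.

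\subsubsection*{What Remains Open}

Theorems \ref{main:witt} and \ref{main:family} and Corollary \ref{main:mext} are unconditional. We have not been able to remove condition (F) from Theorem \ref{main:levi} and Corollary \ref{main:picard}. Unconditionally, they say that a counterexample to either conclusion would disprove the Etingof--Ostrik conjecture. We also do not compute $\Pic(\E)$ for the Verlinde categories, although Theorem \ref{main:witt} applies to them.

\section{Preliminaries}

\subsection{Finite (Pre-)Tensor Categories}

We follow \cite{EGNO}, and we identify a finite category with its ind-completion whenever we refer to \cite{BJSS,Dec}. A finite pre-tensor category is a finite $\kk$-linear abelian category with a monoidal product that is right exact in each variable, and whose projective objects have left and right duals. Its unit may be decomposable. Duals and products of projective objects are projective, and tensoring with a projective object is exact. The Drinfeld center of a finite pre-tensor category is again one, and it is a Morita invariant \cite{DS}.

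\begin{Theorem}[{\cite[Theorem 1.1]{DS}}]\label{thm:DS}
A finite pre-tensor category with indecomposable unit is Morita equivalent to a finite tensor category if and only if its Drinfeld center is a finite tensor category.
\end{Theorem}

If $F:\C\rightarrow\D$ is a surjective tensor functor between finite tensor categories, then $\D\simeq\Mod_{\C}(F^R(\one))$, and the algebra $F^R(\one)$ has Frobenius--Perron dimension $\FP(\C)/\FP(\D)$ by \cite[Lemma 6.2.4]{EGNO}. If the two dimensions agree, then $F$ is an equivalence. We also use that, for an algebra $B$ in $\C$ and a right $\C$-module category $\M$, we have $\M\boxtimes_{\C}\Mod_{\C}(B)\simeq\Mod_{\M}(B)$, see \cite{DSPS}.

\subsection{Centralizers}

Tensor subcategories are full and closed under subquotients. Let $\A$ be a finite braided tensor category with braiding $\beta$, and write $\D'$ for the centralizer of a tensor subcategory $\D$. By \cite[Lemma 4.8]{Shi}, we have
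\begin{equation}\label{eq:join}
\FP(\D_1\vee\D_2)\,\FP(\D_1\cap\D_2)=\FP(\D_1)\,\FP(\D_2).
\end{equation}
If $\A$ is non-degenerate, then \cite[Theorem 4.9]{Shi} gives
\begin{equation}\label{eq:centralizer}
\D''=\D\quad\text{and}\quad\FP(\D)\,\FP(\D')=\FP(\A).
\end{equation}

Let $\E$ be a finite symmetric tensor category, and let $L_{\E}$ be the algebra in $\E\boxtimes\E$ attached to the tensor product functor. It has dimension $\FP(\E)$. It is simple, and so it is exact in every finite tensor category containing $\E\boxtimes\E$ by \cite[Theorem 7.1]{CSZ}. As in \cite[Proposition 2.1.3]{Dec}, it follows that if $\E$ lies in the symmetric centers of $\D_1$ and $\D_2$, then $\D_1\boxtimes_{\E}\D_2\simeq\Mod_{\D_1\boxtimes\D_2}(L_{\E})$ is a finite braided tensor category. Comparing dimensions with \eqref{eq:join}, we get the following fact.

\begin{Lemma}\label{lem:join}
If $\D_1,\D_2\subseteq\A$ centralize each other, then the tensor product induces a braided equivalence $\D_1\boxtimes_{\D_1\cap\D_2}\D_2\simeq\D_1\vee\D_2$.
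\end{Lemma}

A minimal non-degenerate extension of an $\E$-non-degenerate category $\A$ is a non-degenerate finite braided tensor category $\M\supseteq\A$ in which $\A'=\E$. By \eqref{eq:centralizer}, this last condition is equivalent to $\E'=\A$, and also to $\FP(\M)=\FP(\A)\FP(\E)$.

\subsection{The Picard Group}

We use the symmetric monoidal 4-category $\mathrm{Mor}_2^{\mathrm{fin}}(\mathbf{Pr}_{\E})$ of \cite[Section 4.2]{Dec}. Its objects are finite braided tensor categories with a fully faithful functor from $\E$ to their symmetric center, and its unit is $\E$. A 1-morphism from $\A$ to $\mathcal{B}$ is a finite pre-tensor category $\C$ with a braided functor $\A\boxtimes_{\E}\mathcal{B}^{\rev}\rightarrow\Z(\C)$, and 2-morphisms are finite centered bimodule categories. We write $\Pic(\E)$ for the group of equivalence classes $[\A]$ of invertible objects. It is functorial in $\E$ by base change. We need four results.

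\begin{enumerate}
\item[(P1)] The invertible objects are the $\E$-non-degenerate ones, and $[\A]^{-1}=[\A^{\rev}]$ \cite[Theorem 3.5.1]{Dec}.
\item[(P2)] If a 1-morphism $\C$ from $\A$ to $\E$ is invertible, then $\A\rightarrow\Z(\C)$ is an equivalence onto the centralizer of $\E$. This is \cite[Theorem 2.26]{BJSS}, with the center of $\C$ in $\mathbf{Pr}_{\E}$ unpacked as in \cite[Lemma 2.6.2]{Dec}.
\item[(P3)] The Drinfeld center of a finite tensor category is trivial in $\Pic(\Vect)$ \cite[Proposition 4.2.1]{Dec}.
\item[(P4)] If $\M$ is non-degenerate, then $\mathrm{HC}(\M)=\M\boxtimes_{\M\boxtimes\M^{\rev}}\M^{\mop}\rightarrow\End(\M)$ is an equivalence \cite[Theorem 1.6]{BJSS}.
\end{enumerate}
Here and below, $\End$ and $\mathrm{Fun}$ applied to categories refer to right exact functors.

\section{The Picard Group as a Witt Group}

Throughout this section, the characteristic of $\kk$ and the finite symmetric tensor category $\E$ are arbitrary.

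\subsection{A Criterion for Rigidity}

The next lemma is in the spirit of \cite{CSZ,DS}. We give a direct proof.

\begin{Lemma}\label{lem:rigid}
A finite braided pre-tensor category with simple unit is a finite tensor category.
\end{Lemma}
\begin{proof}
Let $G$ be the sum of the indecomposable projective objects. If $P$ is a non-zero projective object, then its evaluation map is non-zero, hence an epimorphism. So tensoring with $P$ is faithful, and every indecomposable projective object is a summand of $P\otimes G$. By the Perron--Frobenius theorem, there are a number $\rho>0$ and a positive additive function $\delta$ on projective objects with $\delta(P\otimes G)=\rho\,\delta(P)$. Moreover, each indecomposable projective object has multiplicity at least $c\rho^n$ in $G^{\otimes n}$, for some $c>0$.

Let $M(P)$ be the top of $P\otimes G$. The functor $M$ is faithful on projective objects. Indeed, if $f:P\rightarrow P'$ is non-zero, then its mate $P\otimes P'^*\rightarrow\one$ is an epimorphism, so that $f\otimes P'^*$ is non-zero on tops. The regular module of a finite dimensional algebra embeds in a power of any faithful module. Thus, on projective objects, $\Hom(G,-)$ embeds in $\Hom(G,M(-))^{\oplus a}$ for some $a$. It follows that
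$$\mathrm{length}(\mathrm{im}\,M(f))\geq\tfrac{1}{a}\,\mathrm{length}(\mathrm{im}\,f).$$

Let $f:P_1\rightarrow P_0$ be the minimal projective presentation of an object $X$, and set $r(X)=\delta(P_1)$. By minimality, the length of $\mathrm{im}\,f$ is at least the number of indecomposable summands of $P_1$. The presentation $f\otimes G$ of $X\otimes G$ has a direct summand that is the identity of the projective cover of $\mathrm{im}\,M(f)$. Hence there is an $\epsilon>0$, independent of $X$, with $r(X\otimes G)\leq(\rho-\epsilon)\,r(X)$. For every indecomposable projective object $P$, we deduce
$$c\rho^n\,r(X\otimes P)\leq r(X\otimes G^{\otimes n})\leq(\rho-\epsilon)^n\,r(X).$$
So $r(X\otimes P)=0$, which means that $X\otimes P$ is projective.

Finally, consider the canonical map $\underline{\Hom}(X,\one)\otimes Y\rightarrow\underline{\Hom}(X,Y)$. Tensoring it with $G^*$ gives the corresponding map for $X\otimes G$, which is invertible as $X\otimes G$ has a dual. Tensoring with $G^*$ is exact and faithful, so $X$ has a dual.
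\end{proof}

\subsection{Minimal Extensions as Invertible 1-Morphisms}

\begin{Proposition}\label{prop:extension}
If $\M$ is a minimal non-degenerate extension of an $\E$-non-degenerate category $\A$, then $[\A]=[\M\boxtimes\E]$ in $\Pic(\E)$.
\end{Proposition}
\begin{proof}
The category $\mathcal{X}=\M\boxtimes\A^{\rev}$ represents $[\M\boxtimes\E][\A]^{-1}$. The functor $\mathcal{X}\subseteq\M\boxtimes\M^{\rev}\rightarrow\Z(\M)$ makes $\M$ and $\M^{\mop}$ into 1-morphisms between $\mathcal{X}$ and $\E$, in opposite directions. Their composite on the side of $\E$ is
$$\mathcal{H}=\M\boxtimes_{\mathcal{X}}\M^{\mop}.$$
It is enough to show that $\mathcal{H}$ is an invertible 1-morphism. Namely, an endomorphism of an invertible object of a symmetric monoidal category is invertible if and only if its trace is, and the two composites have the same trace.

Let $\Q=\End_{\E}(\M)$, where we use the half-braiding to let $\E$ act by right multiplication. Then $\M$ is an invertible $\Q$-$\E$-bimodule. To see this, write $\M$ as the category of left modules over a non-zero algebra $C$ in $\E$, so that $\Q\simeq\M\boxtimes_{\E}\Mod_{\E}(C)$ is the category of $C$-bimodules. By monadicity, $\M\simeq\Mod_{\Q}(\underline{\End}(C))$, where $\underline{\End}(C)$ is the internal endomorphism algebra of the object $C$ of $\E$. Thus $\Mod_{\E}(C)\boxtimes_{\Q}\M\simeq\Mod_{\E}(\underline{\End}(C))\simeq\E$. It therefore suffices to prove that the action functor $\Phi:\mathcal{H}\rightarrow\Q$ is an equivalence. We will write both sides as categories of modules in $\M$.

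We begin with $\Q$. Let $\mathcal{T}=\M\boxtimes\M^{\mop}$ act on it by $(X\boxtimes Y)\cdot F=X\otimes F(Y\otimes-)$. Write $\iota:\E\rightarrow\M$ for the inclusion, and set $e=\iota\iota^L\in\Q$. Passing to right adjoints shows that $Y\mapsto\iota^L(Y\otimes-)$ is an equivalence $\M\simeq\mathrm{Fun}_{\E}(\M,\E)$. We obtain equivalences of $\mathcal{T}$-module categories
$$\Q\simeq\M\boxtimes_{\E}\M\simeq\Mod_{\mathcal{T}}(L_{\E}),$$
which send $e$ to $L_{\E}$. In particular, $\Q$ is an indecomposable exact module category.

Consider the $\mathcal{T}$-module functor $U:\M\rightarrow\Q$ given by $Z\mapsto Z\otimes-$, and its right adjoint $R$. As $\Q$ is an exact module category, $R$ is exact. The adjunction $\iota^L\dashv\iota$ gives
$$\Hom_{\Q}(U(Z),e)\cong\mathrm{Nat}_{\E}(Z\otimes\iota(-),\iota)\cong\Hom_{\M}(Z,\one),$$
so that $R(e)\cong\one$. Let $a:\mathcal{T}\rightarrow\Q$ be the action on $e$. Then $Ra$ is the tensor product functor $T:\mathcal{T}\rightarrow\M$, and taking left adjoints yields $a^LU\cong T^L$. The functions $\FP\circ a^L$ and $\FP\circ R$ on the Grothendieck group of $\Q$ are both non-negative eigenvectors for the action of $\mathcal{T}$. They are therefore positive and proportional. The object $a^L(e)$ is dual to $L_{\E}$, so their ratio is $\FP(\E)$. Likewise, $T^L(\one)$ has dimension $\FP(\M)$. It follows that $R$ is faithful, so that $\Q\simeq\Mod_{\M}(B)$ as left $\M$-module categories, where $B=RU(\one)$ satisfies
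$$\FP(B)=\FP(\M)/\FP(\E)=\FP(\A).$$

We turn to $\mathcal{H}$. Let $L$ and $\widetilde{L}$ be the algebras attached to the surjective tensor functors from $\mathcal{X}$ and from $\M\boxtimes\M^{\rev}$ to $\M^{\mop}$. Then $L$ is the largest subobject of $\widetilde{L}$ that lies in $\mathcal{X}$, and $\FP(L)=\FP(\A)$. Writing $F\subseteq\widetilde{F}$ for their images in $\M$, we have $\mathcal{H}\simeq\Mod_{\M}(F)$ and $\mathrm{HC}(\M)\simeq\Mod_{\M}(\widetilde{F})$.

The algebras $F$, $B$ and $\widetilde{F}$ are the internal endomorphism algebras of the three monoidal units. By (P4), the $\M$-module functors
$$\mathcal{H}\xrightarrow{\Phi}\Q\rightarrow\End(\M)\simeq\mathrm{HC}(\M)$$
induce maps $F\rightarrow B\rightarrow\widetilde{F}$ whose composite is the inclusion. So $F\rightarrow B$ is a monomorphism between objects of the same dimension, that is, an isomorphism. As $\Phi$ is induction along this map, it is an equivalence.
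\end{proof}

\subsection{Proof of the Conjecture}

\begin{proof}[Proof of Theorem \ref{main:witt}]
If $\C$ is faithfully flat, then $\Z(\C)$ is a minimal non-degenerate extension of $\Z(\C,\E)$. The latter is trivial in $\Pic(\E)$ by Proposition \ref{prop:extension} and (P3).

Conversely, let $\C$ be an invertible 1-morphism from $\A$ to $\E$. By (P2), we may identify $\A$ with the centralizer of $\E$ in $\Z(\C)$. If $\one\twoheadrightarrow X$ is an epimorphism in $\Z(\C)$, then $X$ centralizes $\E$ by naturality of the braiding. It is thus an epimorphism in $\A$, so it is zero or invertible. The unit of $\Z(\C)$ is therefore simple, and $\Z(\C)$ is a finite tensor category by Lemma \ref{lem:rigid}.

The unit of $\C$ may be decomposable, which we remedy as follows. Let $B=\one\oplus G$ be the square-zero extension of the unit by a projective generator of $\C$. The $B$-bimodules form a finite pre-tensor category, whose center is $\Z(\C)$ by \cite{Sch} as $B$ is faithfully flat. An idempotent endomorphism of its unit is an idempotent of $\End_{\C}(\one)$ whose left and right actions on $G$ agree. Such an idempotent lies in $\End_{\Z(\C)}(\one)=\kk$. So Theorem \ref{thm:DS} applies, and provides a finite tensor category $\D$ with a braided equivalence $\Z(\C)\simeq\Z(\D)$. This makes $\D$ faithfully flat over $\E$, with $\Z(\D,\E)\simeq\A$.

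Finally, suppose that $[\A]=[\mathcal{B}]$. Then $\mathcal{B}^{\rev}\boxtimes_{\E}\mathcal{B}$ and $\A\boxtimes_{\E}\mathcal{B}^{\rev}$ are relative Drinfeld centers. Multiplying them by $\A$ and $\mathcal{B}$ respectively gives equivalent categories, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:mext}]
One direction is Proposition \ref{prop:extension}. Suppose that $[\A]=[\N\boxtimes\E]$ with $\N$ non-degenerate. By Theorem \ref{main:witt}, we have $\A\boxtimes\N^{\rev}\simeq\Z(\C,\E)$. Let $\M$ be the centralizer of $\N^{\rev}$ in $\Z(\C)$, which contains $\A$. By \eqref{eq:centralizer}, its symmetric center is $\M\cap\N^{\rev}=\Vect$, and its dimension is $\FP(\A)\FP(\E)$.
\end{proof}

\begin{Remark}
It matters that faithful flatness refers to the functor $\E\rightarrow\Z(\C)$. Theorem \ref{main:witt} fails if one asks, as in \cite{DNO}, that $\E\rightarrow\C$ be fully faithful. For instance, let $\C$ be a complex Tambara--Yamagami category for $\mathbb{Z}/3$, with $\E=\mathrm{Rep}(\mathbb{Z}/2)$ coming from its grading. By \cite{GNN}, $\Z(\C,\E)$ is the equivariantization of $\Z(\Vect_{\mathbb{Z}/3})$ by an involution that exchanges its two Lagrangian algebras. If it were $\Z(\D,\E)$ with $\E\subseteq\D$, then de-equivariantizing $\D$ would produce an invariant Lagrangian algebra.
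\end{Remark}

\section{Levi Decompositions}

\subsection{Odd Derivations}\label{sub:derivations}

In this subsection, we only assume that the characteristic of $\kk$ is not two. Let $\N$ be a finite braided tensor category with a fixed copy of $\sVec$ in its symmetric center. We write $\Pi$ for the odd line, and we fix an isomorphism $\Pi\otimes\Pi\cong\one$.

\begin{Definition}
An odd derivation of $\N$ is a natural transformation $d_X:\Pi\otimes X\rightarrow X$ such that
$$d_{X\otimes Y}=d_X\otimes Y+(X\otimes d_Y)\circ(\beta_{\Pi,X}\otimes Y).$$
We write $\Der(\N)$ for the vector space of odd derivations.
\end{Definition}

It is convenient to view these as elements of an algebra. Choose one simple object in each orbit of $\Pi\otimes-$, including $\one$, and let $P$ be the sum of their projective covers. The functor $\Hom(P,-)\oplus\Hom(\Pi\otimes P,-)$ identifies $\N$, as a module category over $\sVec$, with the finite dimensional supermodules over a finite dimensional superalgebra $\Lambda$. The unit becomes an even one-dimensional module $\kk$, so that $\Lambda$ is augmented.

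As $d_{\Pi}=0$ and $\beta_{\Pi,\Pi}=-\mathrm{id}$, every odd derivation satisfies $d_{\Pi\otimes X}=-\Pi\otimes d_X$. It is therefore multiplication by an odd element $v$ in the supercenter of $\Lambda$. In particular, odd derivations anticommute and square to zero. By Schur's lemma, they vanish on simple objects.

\begin{Lemma}\label{lem:free}
If $d\neq 0$, then $\Lambda$ is a free module over $\kk[v]/(v^2)$.
\end{Lemma}
\begin{proof}
Let $H(X)$ be the homology of $d$ on $X$, an analogue of the Duflo--Serganova functor, and set $h(X)=\FP(H(X))$. The function $h$ is additive on direct sums. The tensor product is exact, so the K\"unneth formula gives $h(X\otimes Y)=h(X)h(Y)$. Let $\mathbf{R}=\sum_S\FP(S)[P_S]$ be the regular virtual projective object, where $P_S$ is the projective cover of the simple object $S$. We have $X\otimes\mathbf{R}=\FP(X)\,\mathbf{R}$ by \cite[Section 6.1]{EGNO}, whence
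$$h(X)\,h(\mathbf{R})=\FP(X)\,h(\mathbf{R}).$$
If $d_X\neq0$, then $h(X)<\FP(X)$, so that $h(\mathbf{R})=0$. Thus $v$ acts with zero homology on every projective module, and in particular on $\Lambda$.
\end{proof}

Given $x\in\Ext^1(\Pi,\one)$, we write
$$0\rightarrow\one\xrightarrow{i}E_x\xrightarrow{\pi}\Pi\rightarrow 0$$
for the corresponding extension. An odd derivation $d$ vanishes on $\one$ and $\Pi$. It therefore acts on $E_x$ as a multiple $\langle d,x\rangle$ of $i\circ(\Pi\otimes\pi)$. This defines a bilinear pairing between $\Der(\N)$ and $\Ext^1(\Pi,\one)$.

Extensions also give rise to derivations. As $\one$ and $\Pi$ lie in the symmetric center, there is a unique natural transformation $d^x$ such that
$$\beta_{X,E_x}\circ\beta_{E_x,X}=\mathrm{id}+(i\otimes X)\circ d^x_X\circ(\pi\otimes X).$$
The hexagon axioms together with $\pi\circ i=0$ show that $d^x$ is an odd derivation. By construction, $d^x_X=0$ if and only if $X$ centralizes $E_x$. This has two consequences. Firstly,
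\begin{equation}\label{eq:symmetry}
\langle d^x,y\rangle=0\quad\Longleftrightarrow\quad\langle d^y,x\rangle=0.
\end{equation}
Secondly, if $\Z_{(2)}(\N)=\sVec$, then $d^x\neq0$ for every $x\neq0$, as $\sVec$ has no non-split extension.

\subsection{Detecting Derivations in Degree One}

The following result is the only place where (F) is used. The idea of exploiting multiplication by a central subalgebra goes back to Duflot's work on group cohomology \cite{Duf}.

\begin{Proposition}\label{prop:detect}
Assume that $\kk$ has characteristic zero and that $\N$ satisfies \emph{(F)}. For every non-zero $d\in\Der(\N)$, there is an $x\in\Ext^1(\Pi,\one)$ with $\langle d,x\rangle\neq0$.
\end{Proposition}
\begin{proof}
Let $\Gamma=\kk[v]/(v^2)\subseteq\Lambda$. We include both parities in the $\Ext$-groups of a superalgebra. Then $\Ext^{\bullet}_{\Gamma}(\kk,\kk)=\kk[t]$, where $t$ has degree one and odd parity. Consider the restriction map
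$$\mathrm{res}:\Ext^{\bullet}_{\Lambda}(\kk,\kk)\rightarrow\kk[t].$$
A class $x\in\Ext^1(\Pi,\one)$ has non-zero restriction exactly when $v$ acts non-trivially on $E_x$. So we must show that $t$ is in the image.

By Lemma \ref{lem:free} and Shapiro's lemma, we have
$$\Ext^{\bullet}_{\Lambda}(\Lambda\otimes_{\Gamma}\kk,\kk)\cong\kk[t],$$
and $\Ext^{\bullet}_{\N}(\one,\one)$ acts on the right-hand side through $\mathrm{res}$. By rigidity, the left-hand side is of the form $\Ext^{\bullet}_{\N}(\one,X)$, so it is a finitely generated module. As it is infinite dimensional, there is a class $\zeta$ with $\mathrm{res}(\zeta)=t^n$ for some $n\geq1$.

The element $v$ is supercentral, so multiplication $m:\Gamma\otimes\Lambda\rightarrow\Lambda$ is a homomorphism of augmented superalgebras. By the K\"unneth formula, $m^*\zeta$ lies in $\kk[t]\otimes\Ext^{\bullet}_{\Lambda}(\kk,\kk)$. Now, $\Gamma\otimes\Gamma$ is an exterior algebra on two generators. Its cohomology is the polynomial ring on $t\otimes1$ and $1\otimes t$, and multiplication $\Gamma\otimes\Gamma\rightarrow\Gamma$ pulls $t$ back to their sum. Therefore,
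$$(\mathrm{id}\otimes\mathrm{res})(m^*\zeta)=(t\otimes1+1\otimes t)^n.$$
The component of bidegree $(n-1,1)$ shows that $nt$ is in the image of $\mathrm{res}$. As $n\neq0$ in $\kk$, we are done.
\end{proof}

\subsection{Splitting the Symmetric Center}

Given a finite dimensional purely odd vector space $V$, let $\E_V$ be the symmetric tensor category of supermodules over the exterior algebra $\bigwedge V$. Odd derivations of $\E_V$ are primitive elements, so that $\Der(\E_V)=V$. We also have $\Ext^1_{\E_V}(\Pi,\one)=V^*$, and the pairing between these spaces is perfect.

\begin{Lemma}\label{lem:split}
Let $\A$ be a finite braided tensor category with $\E_V\subseteq\Z_{(2)}(\A)$. Let $W\subseteq\Der(\A)$ be a subspace that restricts isomorphically onto $\Der(\E_V)$. The objects on which $W$ acts by zero form a tensor subcategory $\A^W$, and
$$\A^W\cap\E_V=\sVec,\qquad\A^W\vee\E_V=\A.$$
\end{Lemma}
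\begin{proof}
Only the last equality requires an argument. Let $w$ be the product of the elements of a basis of $W$, and let $K\in\E_V$ be the regular module. If $S$ is a simple object of $\A$, then $W$ acts by zero on $S$. So $w$ acts on $S\otimes K$ through its action on $K$, which is non-zero. By naturality, $w$ is non-zero on $Y\otimes K$ for every non-zero object $Y$.

Let $X$ be any object, and let $X_0\subseteq X\otimes K$ be the image of $w$. As the elements of $W$ anticommute, $X_0$ lies in $\A^W$. Let $Y$ be the cokernel of the mate $X_0\otimes K^*\rightarrow X$ of the inclusion. Then $X_0$ maps to zero in $Y\otimes K$, which means that $w$ vanishes on $Y\otimes K$. Hence $Y=0$, and $X$ is a quotient of $X_0\otimes K^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:levi}]
By \cite{Del}, see also \cite[Section 9.11]{EGNO}, we can write $\E=\mathrm{Rep}(G\ltimes V,z)$ and $\E_0=\mathrm{Rep}(G,z)$. Here $G$ is a finite group, and $z$ is a central element with $z^2=1$ that acts on $V$ by $-1$. We may assume that $V\neq0$, so that $z\neq1$. Set $\overline{G}=G/\langle z\rangle$, and let $O$ be the algebra of functions on $\overline{G}$, viewed in $\mathrm{Rep}(\overline{G})\subseteq\E_0$. The de-equivariantization $\overline{\A}=\Mod_{\A}(O)$ contains $\Mod_{\E}(O)\simeq\E_V$ in its symmetric center.

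Let $\M\supseteq\A$ be non-degenerate and satisfy (F). For $X\in\Mod_{\M}(O)$, the free-forgetful adjunction identifies $\Ext^{\bullet}_{\Mod_{\M}(O)}(O,X)$ with $\Ext^{\bullet}_{\M}(\one,X)$, so $\Mod_{\M}(O)$ satisfies (F). This category is $\overline{G}$-graded. Its neutral component is the category of local modules, which is non-degenerate \cite{SY}. That component is in turn $\mathbb{Z}/2$-graded by the double braiding with $\Pi$. Let $\N$ be the centralizer of $\Pi$ in it. Then $\N$ contains $\overline{\A}$, it has symmetric center $\sVec$ by \eqref{eq:centralizer}, and it satisfies (F) as it is a direct summand of $\Mod_{\M}(O)$.

We claim that restriction $\Der(\overline{\A})\rightarrow\Der(\E_V)=V$ is surjective. Let $y\in V^*=\Ext^1_{\E_V}(\Pi,\one)$ be non-zero. Then $d^y$ is a non-zero odd derivation of $\N$. By Proposition \ref{prop:detect}, there is an $x\in\Ext^1_{\N}(\Pi,\one)$ with $\langle d^y,x\rangle\neq0$. By \eqref{eq:symmetry}, we get $\langle d^x,y\rangle\neq0$. As $d^x$ restricts to an odd derivation of $\overline{\A}$, no non-zero linear form on $V$ vanishes on the image of $\Der(\overline{\A})$. This proves the claim.

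The group $\overline{G}$ acts on $\overline{\A}$ by braided autoequivalences that preserve $\E_V$. Consider the pairs consisting of $g\in\overline{G}$ and an isomorphism $g(\Pi)\cong\Pi$ compatible with $\Pi\otimes\Pi\cong\one$. They form a finite group, which acts linearly on $\Der(\overline{\A})$ and preserves the kernel of restriction. By Maschke's theorem, this kernel has a stable complement $W$. The subcategory $\overline{\A}^W$ of Lemma \ref{lem:split} is then $\overline{G}$-stable. We let $\A_0\subseteq\A$ be its equivariantization.

We have $\A_0\cap\E=\E_0$. Equivariantization multiplies dimensions by $|\overline{G}|$, so \eqref{eq:join} and Lemma \ref{lem:split} show that $\A_0\vee\E=\A$. Lemma \ref{lem:join} now gives $\A_0\boxtimes_{\E_0}\E\simeq\A$. Finally, an object of $\A_0$ that centralizes $\A_0$ centralizes $\A_0\vee\E=\A$. It thus lies in $\A_0\cap\E=\E_0$.
\end{proof}

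\begin{proof}[Proof of Corollary \ref{main:picard}]
The map is injective because $\E_0$ is a retract of $\E$. It is surjective by (P1) and Theorem \ref{main:levi}.
\end{proof}

\begin{Remark}
The proof shows that, in characteristic zero and under (F), the form $\langle d^x,y\rangle$ on $\Ext^1(\Pi,\one)$ is non-degenerate whenever $\Z_{(2)}(\N)=\sVec$. This is a categorical counterpart of the factorization of free fermions in conformal field theory \cite{GS}.
\end{Remark}

\section{Continuous Families in Odd Characteristic}

We now assume that $\kk$ has characteristic $p>2$, and we let $\E$ be the category of supermodules over $\kk[Q]/(Q^2)$.

\subsection{Heisenberg Superalgebras}

Consider triples $(Z,b,c)$, where $Z$ is a finite dimensional vector space, $b\in Z\otimes Z$ is a non-degenerate symmetric tensor, and $c\in Z$. The inverse of $b$ is a symmetric bilinear form on $Z$, and we set
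$$q(Z,b,c)=b^{-1}(c,c)\in\kk.$$
This invariant is additive under orthogonal sums, and it takes every value.

Let $H(Z,c)$ be the Hopf superalgebra generated by $Z$, which is even, central and primitive, and by an odd primitive element $Q$, subject to
$$z^p=0\quad\text{for }z\in Z,\qquad Q^2=c.$$
It has dimension $2p^{\dim Z}$. The truncated exponential $\exp(z\otimes z')=\sum_{j<p}z^j\otimes z'^j/j!$ is multiplicative in each variable. It therefore extends to a homomorphism from the additive group $Z\otimes Z$ to central bicharacters of $H(Z,c)$. We write $\A(Z,b,c)$ for the category of supermodules over $H(Z,c)$, braided by the $R$-matrix $\exp(b/2)$. It has Frobenius--Perron dimension $4p^{\dim Z}$.

The double braiding is $\exp(b)$. Testing against the regular module, we see that an object lies in the symmetric center if and only if $Z$ acts on it by zero. So $\A(Z,b,c)$ is $\E$-non-degenerate. By \eqref{eq:join} and Lemma \ref{lem:join}, orthogonal sums of triples correspond to relative Deligne tensor products over $\E$.

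\begin{Proposition}\label{prop:isotropic}
Suppose that $Z$ has a basis $z,z'$ with $b=z\otimes z'+z'\otimes z$ and $c\in\kk z$. Then $\A(Z,b,c)$ is trivial in $\Pic(\E)$.
\end{Proposition}
\begin{proof}
Twisting by $\exp(z'\otimes z/2)$ leaves the coproduct unchanged, and replaces the $R$-matrix by $\exp(z'\otimes z)$. Let $\C$ be the category of supermodules over the Hopf subalgebra generated by $z$ and $Q$. The same element $\exp(z'\otimes z)$ equips the restriction of each $H(Z,c)$-module with a half-braiding in $\C$. We get a braided tensor functor $\A(Z,b,c)\rightarrow\Z(\C)$. It is fully faithful, because the half-braiding with the regular module recovers the action of $z'$. As
$$\FP(\Z(\C))=16p^2=\FP(\A(Z,b,c))\,\FP(\E),$$
its image is $\Z(\C,\E)$, and Theorem \ref{main:witt} applies.
\end{proof}

\begin{Proposition}\label{prop:anisotropic}
If $Z$ is one-dimensional and $c\neq0$, then $\A=\A(Z,b,c)$ has no minimal non-degenerate extension.
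\end{Proposition}
\begin{proof}
In this case, $H(Z,c)=\kk[Q]/(Q^{2p})$. Suppose that $\M$ is a minimal non-degenerate extension, and let $\N$ be the centralizer of $\Pi$ in $\M$. Then $\Z_{(2)}(\N)=\sVec$, and we use the notation of Section \ref{sub:derivations}.

Let $x$ span $\Ext^1_{\E}(\Pi,\one)$, and let $v\in\Lambda$ be the non-zero odd element corresponding to $d^x$. The object $E_x$ generates $\E$, and $\A=\E'$. So $\A$ consists of the objects of $\N$ on which $v$ acts by zero. These include all simple objects. Hence $\Lambda$ is local, say with radical $J$, and
$$\Lambda/v\Lambda\cong\kk[Q]/(Q^{2p}).$$

Assume first that $v\in J^2$. Then $\Lambda$ is generated by an odd lift of $Q$, so $\Lambda\cong\kk[Q]/(Q^m)$ with $m>2p$, and $v\Lambda=(Q^{2p})$. But a non-zero odd element of this algebra generates the ideal $(Q^j)$ for an odd $j<m$. This is a contradiction.

Assume now that $v\notin J^2$. Then $v$ acts non-trivially on a module of length two, so there is a $y\in\Ext^1_{\N}(\Pi,\one)$ with $\langle d^x,y\rangle\neq0$. By \eqref{eq:symmetry}, we have $\langle d^y,x\rangle\neq0$. The restriction of $d^y$ to $\A$ is thus given by an element of $\kk[Q]/(Q^{2p})$ with non-zero linear term. The square of such an element is non-zero, whereas odd derivations square to zero. This is again a contradiction.
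\end{proof}

\subsection{An Additive Subgroup of the Picard Group}

\begin{proof}[Proof of Theorem \ref{main:family}]
Define
$$\kappa(Z,b,c)=[\A(Z,b,c)]\,[\A(Z,b,0)]^{-1}\in\Pic(\E).$$
This class is multiplicative under orthogonal sums, and it is trivial if $c=0$. It is therefore unchanged when $Z$ is replaced by a non-degenerate subspace containing $c$.

Let $c\neq0$. If $q(Z,b,c)=0$, then $c$ is an isotropic vector in a hyperbolic plane. In that plane, both factors of $\kappa$ are trivial by Proposition \ref{prop:isotropic}. If $q(Z,b,c)\neq0$, then the line $\kk c$ is non-degenerate. The class $[\A(Z,b,0)]$ comes from $\Pic(\Vect)$, so $\kappa(Z,b,c)$ does not, by Proposition \ref{prop:anisotropic} and Corollary \ref{main:mext}. Altogether, $\kappa$ is trivial exactly when $q$ vanishes. As $q$ is additive and surjective, $\kappa$ factors through an injective homomorphism $(\kk,+)\rightarrow\Pic(\E)$.

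Forgetting the action of $Q$ induces a surjective braided tensor functor from $\A(Z,b,c)\boxtimes_{\E}\sVec$ to the category of supermodules over the subalgebra generated by $Z$. Both sides have dimension $2p^{\dim Z}$, so it is an equivalence. Its target does not depend on $c$, which shows that $\kappa$ takes values in the kernel of $\Pic(\E)\rightarrow\Pic(\sVec)$.

As $\sVec$ is a retract of $\E$, this kernel meets the image of $\Pic(\sVec)$ trivially. That image contains the class of every category with a Levi decomposition. By Corollary \ref{main:mext}, it also contains the class of every category with a minimal non-degenerate extension. This concludes the proof.
\end{proof}

\begin{Remark}
The invariant $q=b^{-1}(Q^2,Q^2)$ is a quartic form on the odd line. Its vanishing has the same shape as the fundamental identity of \cite{GW}. Over a field of characteristic zero, a non-zero even primitive element is never nilpotent, so the above construction has no finite analogue there. Corollary \ref{main:picard} says that, under (F), no other construction can replace it.
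\end{Remark}

\end{document}
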